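\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\newcommand*{\End}{\mathcal{E}nd}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\HH}{\mathbb{H}}
\newcommand*{\Xcal}{\mathcal{X}}
\newcommand*{\Ycal}{\mathcal{Y}}
\newcommand*{\Ocal}{\mathcal{O}}
\newcommand*{\Ncal}{\mathcal{N}}
\newcommand*{\Vcal}{\mathcal{V}}
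\newcommand*{\Ical}{\mathcal{I}}
\newcommand*{\gfr}{\mathfrak{g}}

\begin{document}

\title{Quadric surface bundles as limits of rational fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth quadric surface bundle over $\PP^2$, standard or not, is a limit of rational ones.
The same holds over all del Pezzo and Hirzebruch surfaces, but not over all rational surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Hassett, Pirutka, and Tschinkel \cite{HPT} showed that a very general hypersurface of bidegree $(2,2)$ in $\PP^2\times\PP^3$ is not stably rational, although the rational members of this family are dense for the Euclidean topology. These fourfolds are quadric surface bundles over $\PP^2$, and the rational members in question have a rational section. It is natural to ask whether such members are dense in every moduli space of smooth quadric surface bundles over a rational surface.

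Let $S$ be a smooth projective rational surface. By a \emph{quadric surface bundle} over $S$ we mean the zero locus $X\subset\PP(E)$ of a nowhere vanishing quadratic form
\[ q\in H^0(S,\Sym^2E^\vee\otimes L)\;, \]
where $E$ is a vector bundle of rank~$4$ and $L$ is a line bundle. It is \emph{smooth} if $X$ is smooth. For $S=\PP^2$, it is \emph{standard} if $E=\bigoplus\Ocal(-r_j)$ and $L=\Ocal(d)$ with $r_j,d\ge0$; its type is then the tuple of the integers $2r_j+d$.

Density of the rational fibres was proven by Voisin for type $(0,2,2,4)$ (see \cite[Section~2]{Voi15} and \cite[Proposition~25]{Sch19a}), in \cite{HPT} for type $(2,2,2,2)$, and by Paulsen \cite{Pau} for all standard bundles over $\PP^2$. For most types, the very general member is not stably rational by work of Schreieder \cite{Sch18}.

Standard bundles are rather special. By Bertini's theorem, every $E$ of rank~$4$ carries smooth quadric surface bundles once $L$ is sufficiently ample. Moreover, every Brauer class of order two on a double plane with smooth branch curve comes from a smooth quadric surface bundle, by \cite{dJ} and \cite[Theorem~1]{APS}. In this article we remove all assumptions on $E$ and $L$, and we allow more general bases.

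For fixed $S$ and $L$, the pairs $(E,q)$ defining smooth quadric surface bundles form an algebraic stack. A family $\Xcal\to B$ over a scheme of finite type is \emph{versal} if the morphism from $B$ to this stack is smooth. Every smooth quadric surface bundle is a member of a versal family. The base $B$ is allowed to be singular, reducible, or non-reduced.

\begin{theorem}\label{thm:main}
Let $S$ be a del Pezzo surface (for example $\PP^2$) or a Hirzebruch surface, and let $\Xcal\to B$ be any versal family of smooth quadric surface bundles over $S$. Then the set
\[ \{b\in B\mid\Xcal_b\to S\text{ has a rational section}\} \]
is dense in $B$ for the Euclidean topology. In particular, the rational fibres are dense.
\end{theorem}

This covers all minimal rational surfaces as bases.

\begin{corollary}\label{cor:main}
Let $X\subset\PP(E)$ be a smooth quadric surface bundle over a del Pezzo or Hirzebruch surface.
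\begin{enumerate}
\item The rational fibres are dense in the Kuranishi family of the manifold $X$.
\item If $\Ext^1(E,E)=0$, the smooth rational members are dense in the linear system $|X|$ on $\PP(E)$.
\end{enumerate}
\end{corollary}

The main theorem of \cite{Pau} is the case of split bundles on $\PP^2$ in (2), and we do not use it in the proof. Over an arbitrary rational surface, density holds asymptotically but fails in general:

\begin{theorem}\label{thm:other}\leavevmode
\begin{enumerate}
\item Let $S$ be any smooth projective rational surface, $E$ a vector bundle of rank~$4$, and $L_0,H$ line bundles with $H$ ample. For $L=L_0\otimes H^{\otimes m}$ with $m\gg0$, the forms defining a smooth quadric surface bundle with a rational section are dense in $H^0(S,\Sym^2E^\vee\otimes L)$.
\item There is a smooth quadric surface bundle $X$ over a smooth projective rational surface such that $X$ is not stably rational and all small deformations of $X$ are birational to $X$.
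\end{enumerate}
\end{theorem}

As in \cite{Voi15,HPT,Pau}, we apply Green's infinitesimal density criterion \cite[Section~5]{CHM}. We do so on the discriminant double cover, where a Brauer class has to be killed; Benoist \cite{Ben} used the criterion in this way for double covers with suitably chosen large branch curves. In \cite{HPT,Pau}, the criterion is checked in the Jacobian ring of explicit equations. For a component of $B$ in Theorem~\ref{thm:main} we have no equations, and we do not know beforehand that a single member has a section. We therefore use only the number of moduli of the discriminant curves.

The proof has two parts. First, Clifford's theorem bounds the obstructions to deforming a bundle without a section, and this shows that its discriminant curve has many moduli. Second, Green's criterion holds for \emph{every} family of double covers with that many moduli (Proposition~\ref{prop:main}). We prove this by evaluating the infinitesimal period map at the zeros of a general logarithmic $1$-form, which are in uniform position. Dimension criteria for the density of Hodge loci were obtained from the Ax--Schanuel theorem by Eterovi\'c--Scanlon \cite{ES} and Khelifa--Urbanik \cite{KU}. They require information on the algebraic monodromy group of the family, which our criterion does not.

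Section~\ref{sect:criterion} contains the density criterion and the statement of Proposition~\ref{prop:main}. In Section~\ref{sect:cohomology}, we count moduli and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sect:preparations} provides two general lemmas, with which we prove Proposition~\ref{prop:main} in Section~\ref{sect:proof}. Theorem~\ref{thm:other} is proven in Section~\ref{sect:other}.

The ground field is $\CC$, except for one specialization argument. Density refers to the Euclidean topology, and $\PP(E)$ is the bundle of lines in $E$. From now on, we write line bundles additively and put $K=K_S$.

\section{A Density Criterion}\label{sect:criterion}

Let $X\to S$ be a smooth quadric surface bundle. We use the notation
\[ D=2L-\det E\;,\quad\Delta=\{\det q=0\}\in|2D|\;,\quad P=K+D\;,\quad p=h^0(S,P)\;. \]
The first three lemmas are well known.

\begin{lemma}\label{lemma:local}
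Near any point of $S$, in suitable analytic coordinates $u,v$ and trivializations, $q$ is one of the forms $\langle1,1,1,1\rangle$, $\langle1,1,1,u\rangle$, $\langle1,1,u,v\rangle$. Hence $\Delta$ is a nodal curve, and its nodes are the points where $q$ has corank~$2$.
\end{lemma}
\begin{proof}
After splitting off a unimodular form, we are left with a form $q'$ in $r$ variables which vanishes at the given point. Since $X$ is smooth, the two partial derivatives of $q'$ at this point have no common zero in $\PP^{r-1}$. Thus $r\le2$, and the cases $r\le1$ are clear. For $r=2$, the pencil of derivatives is spanned by two squares. So we may assume that $q'$ has diagonal entries $u,v$ and off-diagonal entry $au+bv$, where $a,b$ vanish at the origin. The implicit function theorem gives functions $\alpha,\beta$ vanishing at the origin with $\beta=-a(1+\alpha\beta)$ and $\alpha=-b(1+\alpha\beta)$. The basis $(1,\alpha),(\beta,1)$ is orthogonal, and the new diagonal entries are again coordinates.
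\end{proof}

Let $Y$ be the minimal resolution of the double cover of $S$ branched along $\Delta$. It is the double cover of the blow-up $\tilde S$ of the nodes, branched along the strict transform $\tilde\Delta$. If $\Delta=\emptyset$, we put $Y=S$. Let $Q$ be the generic fibre of $X\to S$. Over $\CC(Y)$, it becomes isomorphic to $C\times C$ for any smooth plane section $C$ of $Q$. Let $\alpha\in\Br(\CC(Y))[2]$ be the class of this conic. Then $Q$ is determined by the extension $\CC(Y)/\CC(S)$ and by $\alpha$, and $Q$ has a rational point if and only if $\alpha=0$, see \cite[Section~15.B]{KMRT}.

\begin{lemma}\label{lemma:unramified}
The class $\alpha$ lies in $\Br(Y)$.
\end{lemma}
\begin{proof}
Consider a prime divisor on $Y$. If it dominates a curve in $S$, then $q$ has rank at least $3$ along this curve. We can thus choose $C$ with good reduction there. If it maps to a point, the fibre of $X$ over this point has a smooth point. By Hensel's lemma, $Q$ has a point over the completion of $\CC(Y)$ along the divisor. In both cases, $\alpha$ has no residue.
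\end{proof}

\begin{lemma}[cf.\ {\cite[Lemme~2]{Bea}}]\label{lemma:torsion}
Suppose that $\Delta\ne\emptyset$ and that no union of connected components of $\Delta$, other than $\emptyset$ and $\Delta$, is divisible by $2$ in $\Pic(S)$. Then $H^1(Y,\ZZ/2)=0$.
\end{lemma}
\begin{proof}
Let $M\in\Pic(Y)[2]$. Its norm to $\tilde S$ is torsion, hence trivial. So $M$ is invariant under the covering involution and is represented by an invariant divisor. This divisor is the sum of the pullback of a divisor $N$ and of the reduced preimage of a union $\tilde\Delta'$ of components of $\tilde\Delta$. Taking norms gives $2N+\tilde\Delta'\sim0$. Intersecting with the exceptional curves, we see that $\tilde\Delta'$ comes from a union of connected components of $\Delta$. Hence $\tilde\Delta'$ is $\emptyset$ or $\tilde\Delta$, and in both cases $M$ is trivial.
\end{proof}

We use the following form of Green's criterion, compare \cite[Proposition~5.20]{Voi03}.

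\begin{proposition}[Green--Voisin]\label{prop:criterion}
Let $\Xcal\to B$ be a family of smooth quadric surface bundles over $S$, with $B$ a smooth variety. Let $\Ycal\to B$ be a smooth projective family of birational models of the discriminant double covers, with $H^1(\Ycal_b,\ZZ/2)=0$. Suppose that
\[ \overline\nabla_b(\lambda)\colon T_{B,b}\to H^{0,2}(\Ycal_b) \]
is surjective for some $b\in B$ and $\lambda\in H^{1,1}(\Ycal_b)$. Then the members with a rational section are dense in $B$.
\end{proposition}
\begin{proof}
Surjectivity fails only on a proper analytic subset of the bundle of $(1,1)$-classes. So the hypothesis holds for a dense set of $b$, and we may replace $B$ by a variety \'etale over it. By Lemma~\ref{lemma:unramified}, the Brauer class of the geometric generic fibre lifts to $H^2$ with coefficients in $\ZZ/2$. Spreading out, we may assume that all classes $\alpha_b$ come from a single class $\beta\in H^2(\Ycal,\ZZ/2)$.

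Let $U$ be a small ball around a point $b$ satisfying the hypothesis, and identify the cohomology groups of the fibres over $U$. As surjectivity is Zariski open in $\lambda$, we may take $\lambda$ real. By \cite[Lemma~5.21]{Voi03}, the real classes which are of type $(1,1)$ at some point of $U$ contain a non-empty open cone in $H^2(\Ycal_b,\RR)$. The group $H^3(\Ycal_b,\ZZ)\cong H_1(\Ycal_b,\ZZ)$ has no $2$-torsion, so $\beta_b$ has integral lifts. They form a coset of $2H^2(\Ycal_b,\ZZ)$, which meets the open cone. Thus for some $b'\in U$, the class $\beta_{b'}$ is the reduction of an integral $(1,1)$-class, that is, of a divisor class. Hence $\alpha_{b'}=0$.
\end{proof}

We now express the hypothesis on $S$. Let $\Delta\in|2D|$ be a non-empty nodal curve and $\varphi\colon Y\to S$ the resolved double cover. Let
\[ \Theta=T_S(-\log\Delta)\;. \]
We have $K_Y=\varphi^*P$ and $H^{2,0}(Y)=H^0(S,P)$. Since logarithmic vector fields lift to the blow-up of the nodes, $\Theta$ is the invariant summand of $\varphi_*T_Y$. Consequently, $\Theta(P)$ is a direct summand of $\varphi_*(T_Y\otimes K_Y)=\varphi_*\Omega_Y$. The Leray spectral sequence gives inclusions
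\[ H^1(S,\Theta)\subset H^1(Y,T_Y)\;,\qquad H^1(S,\Theta(P))\subset H^{1,1}(Y)\;, \]
under which contraction with $\omega\in H^{2,0}(Y)$ is multiplication by $\omega\in H^0(S,P)$. If $H^1(Y,\CC)=0$, then $H^0(Y,\Omega_Y)=0$ and $H^1(S,-D)=0$, so
\begin{equation}\label{eq:regular}
H^0(S,\Theta(P))=0\qquad\text{and}\qquad p=\chi(P)=1+\tfrac12D\cdot(D+K)\;.
\end{equation}

Call a family of nodal curves in $|2D|$ over a smooth variety $B$ \emph{equisingular} if the nodes form a finite \'etale cover of $B$. The surfaces $Y$ then form a smooth family. Its Kodaira--Spencer classes are those of the pairs $(S,\Delta)$, so they fill a subspace $W\subset H^1(S,\Theta)$. The sheaf $T_S/\Theta\subset\Ocal_\Delta(\Delta)$ is the equisingular normal sheaf, and therefore
\begin{equation}\label{eq:W}
\dim W\ge\operatorname{rank}\bigl(T_{B,b}\to H^0(\Ocal_\Delta(\Delta))\bigr)-h^0(T_S)\;.
\end{equation}
By duality, $\overline\nabla_b(\lambda)$ is surjective if and only if $\lambda$ is not orthogonal to $\omega W$ for any $\omega\ne0$. Thus the following result verifies Green's criterion whenever $W$ is large.

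\begin{proposition}\label{prop:main}
Let $\Delta\in|2D|$ be a nodal curve on a rational surface $S$, with $p>0$ and $H^1(Y,\CC)=0$. Let $A$ be a line bundle such that $A$, $P+A$, and $2P+A$ have no higher cohomology. Assume one of the following:
\begin{enumerate}
\item[(a)] $A=3H$ with $H$ very ample, and $H^1(S,\Omega_S(A))=0$.
\item[(b)] $S$ is a del Pezzo surface, $A=-3K$, and $P$ is nef.
\end{enumerate}
Then for every subspace $W\subset H^1(S,\Theta)$ with
\[ \dim W\ge p+A\cdot P\;, \]
there is a linear form $\lambda$ on $H^1(S,\Theta(P))$ such that $\lambda(\omega W)\ne0$ for all non-zero $\omega\in H^0(S,P)$.
\end{proposition}

\section{Computation of the Number of Moduli}\label{sect:cohomology}

Consider the complex
\[ \End(E)\to\Sym^2E^\vee\otimes L\;,\qquad\phi\mapsto q\phi+\phi^tq\;, \]
in degrees $0$ and $1$, with hypercohomology $\HH^i$. The usual \v Cech computation with transition matrices and local quadratic forms shows that $\HH^1$ is the space of first order deformations of $(E,q)$, and that $\HH^2$ is an obstruction space.

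For a diagonal form $\langle a_0,\ldots,a_3\rangle$, the differential has entries $a_i\phi_{ij}+a_j\phi_{ji}$. In Lemma~\ref{lemma:local}, the $a_i$ are pairwise coprime. Hence the kernel is the vector bundle
\[ \gfr=\textstyle\bigwedge^2E\otimes L^{-1}\;, \]
embedded in $\End(E)$ by $a\mapsto aq$. The derivative of the determinant maps the cokernel $\Ncal$ to $\Ocal_\Delta(\Delta)$, isomorphically away from the nodes. At a node, this map is
\begin{equation}\label{eq:node}
\Ocal/(u)\oplus\Ocal/(v)\oplus\Ocal/(u,v)\to\Ocal/(uv)\;,\qquad(\dot q_{22},\dot q_{33},\dot q_{23})\mapsto v\dot q_{22}+u\dot q_{33}\;.
\end{equation}
Its kernel and cokernel have length one, so $\chi(\Ncal)=\chi(\Ocal_\Delta(\Delta))=2D^2-K\cdot D$.

\begin{lemma}\label{lemma:moduli}
Let $\Xcal\to B$ be versal, and let $B'\subset B_{\mathrm{red}}$ be a smooth connected open subset over which the discriminant curves are equisingular. For every $b\in B'$, the map $T_{B',b}\to H^0(\Ocal_\Delta(\Delta))$ has rank at least $2D^2-K\cdot D-h^2(\gfr)$.
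\end{lemma}
\begin{proof}
The completed local ring of $B$ at $b$ is a power series ring over the semiuniversal deformation ring of $(E,q)$, whose dimension is at least $\dim\HH^1-\dim\HH^2$. So the image of $T_{B',b}$ in $\HH^1$ has at least this dimension. By the exact sequence
\[ 0\to H^1(\gfr)\to\HH^1\to H^0(\Ncal)\to H^2(\gfr)\to\HH^2\to H^1(\Ncal)\to0\;, \]
the image of $T_{B',b}$ in $H^0(\Ncal)$ has dimension at least $\chi(\Ncal)-h^2(\gfr)$.

The points of corank $2$ persist along $B'$. Hence for each first order deformation $\dot q$ along $B'$ and each node, there is a tangent vector $\tau$ to $S$ at the node such that $\dot q+\partial_\tau q$ vanishes on $\ker q$. As $\partial_\tau q$ is diagonal, the component $\dot q_{23}$ in \eqref{eq:node} is zero. The image of $T_{B',b}$ in $H^0(\Ncal)$ therefore injects into $H^0(\Ocal_\Delta(\Delta))$.
\end{proof}

For the rest of this section, $S$ is a del Pezzo surface or a Hirzebruch surface $\FF_n$ with $n\ge2$. On $\FF_n$, we denote the negative section by $\sigma$ and a fibre by $F$. Since $\Delta$ is reduced, we have $2D\cdot e\ge e^2$ for every negative curve $e$. Hence $D$ is nef in the del Pezzo case, and $D\cdot\sigma\ge-n/2$ on $\FF_n$.

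If $\Delta$ is empty or contained in the fibres of a ruling, then $Y$ is birationally ruled. In this case $\Br(Y)=0$, and $X$ has a rational section. In all other cases, $\Delta$ is connected, or $S=\FF_n$ and $\Delta$ is the disjoint union of $\sigma$ and a connected curve. Indeed, $D$ is then nef and big on a del Pezzo surface, while on $\FF_n$ a horizontal curve other than $\sigma$ meets every curve except possibly $\sigma$. So Lemma~\ref{lemma:torsion} applies, and \eqref{eq:regular} holds. If moreover $p=0$, then $H^2(Y,\ZZ/2)$ is spanned by divisor classes, and $X$ again has a rational section. We may thus concentrate on the case
\begin{equation}\label{eq:case}
H^1(Y,\ZZ/2)=0\qquad\text{and}\qquad p>0\;.
\end{equation}

\begin{lemma}\label{lemma:clifford}
Assume \eqref{eq:case} and that $X$ has no rational section. Then $h^2(\gfr)\le3p-1$ if $D$ is nef, and $h^2(\gfr)\le3p+1$ otherwise.
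\end{lemma}
\begin{proof}
The Pfaffian is a non-degenerate quadratic form on $\gfr$ with values in $-D$. Thus $\gfr^\vee\cong\gfr(D)$ and $h^2(\gfr)=h^0(\gfr(P))$. At the generic point, $\gfr$ is the orthogonal Lie algebra of $q$. It contains no non-zero nilpotent element, because the image of the last non-zero power of such an element would be isotropic. An element $\phi$ is nilpotent as soon as $\operatorname{tr}\phi^2$ and $\det\phi=\operatorname{Pf}(\phi)^2\det q$ vanish.

First let $S$ be a del Pezzo surface with $-K\cdot D=K^2-K\cdot P\le2$. Then $P=0$, or $K^2=1$ and $P$ is a $(-1)$-curve or $-K$. The homogeneous quadratic map
\[ H^0(\gfr(P))\to H^0(2P)\oplus H^0(P+K)\;,\qquad\phi\mapsto(\operatorname{tr}\phi^2,\operatorname{Pf}\phi) \]
has no non-trivial zero. So $h^0(\gfr(P))$ is at most the dimension of the target. This dimension is $1$ in the first two cases, where $p=1$, and $5$ in the last case, where $p=2$. The claim follows.

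In the remaining cases, let $C$ be the generic member of a general pencil in $|D|$ if $D$ is nef, and in $|D-\sigma|$ otherwise. Note that $D\cdot F\ge2$ on $\FF_n$, so that $D-\sigma$ is very ample in the second case. In both cases, the linear system is big and base point free, and $K\cdot C\le-3$. The curve $C$ is smooth and geometrically connected over $k=\CC(t)$, and its function field is $\CC(S)$. Let $g$ be its genus, and put $r=(D-C)\cdot C$ and $N=P\cdot C=2g-2+r\ge0$.

The maximal destabilizing subbundle of $E|_C$ has slope at most $\frac12L\cdot C$. Otherwise $q$ would vanish on it, giving a rational section of $X$. Hence all Harder--Narasimhan slopes of $\gfr|_C$ are at most $0$. As $(P-C)\cdot C<0$ and $C$ is generic in its pencil, $\gfr(P-C)$ has no sections. Therefore $h^0(\gfr(P))\le h^0(V)$ for $V=\gfr(P)|_C$. By self-duality, the slopes $\nu_1\ge\cdots\ge\nu_6$ of $V$, repeated according to the ranks, satisfy
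\[ \nu_1\le N\;,\qquad\nu_i+\nu_{7-i}=N+K\cdot C\le N-3\;. \]
Put $\psi(\nu)=\max\{\frac\nu2+1,\nu+1-g\}$ for $\nu\ge0$ and $\psi(\nu)=0$ for $\nu<0$. A semistable bundle of rank $\rho$ and slope $\nu$ has at most $\rho\psi(\nu)$ independent sections. For $0\le\nu\le2g-2$ this is Clifford's theorem \cite[Theorem~2.1]{BGN}, and for $\nu>2g-2$ it is Riemann--Roch.

If $\nu_i$ and $\nu_{7-i}$ are both non-negative, convexity of $\psi$ on $[0,\infty)$ gives
\[ \psi(\nu_i)+\psi(\nu_{7-i})\le\psi(N-3)+\psi(0)<\psi(N)\;. \]
Otherwise the sum is at most $\psi(N)$, with equality only if one of the two slopes is $N$. Hence $h^0(V)\le3\psi(N)$. If $D$ is not nef, then $r\ge1$ and
\[ p=\chi(K+\sigma)+\chi(P|_C)=g-1+r\;. \]
So $\psi(N)\le p+\frac12$, and we are done.

If $D$ is nef, then $P|_C=K_C$ and $\psi(N)=g=p$. Suppose that $h^0(V)=3g$. Then $\nu_1=\nu_2=\nu_3=N$ and $\nu_4<0$. So $\gfr|_C$ has a semistable subbundle $\gfr_1$ of rank $3$ and degree $0$ with $h^0(\gfr_1\otimes K_C)=3g$. Riemann--Roch gives $h^0(\gfr_1^\vee)=3$, so $\gfr_1$ is trivial. For $\phi\in H^0(\gfr_1)\cong k^3$, the function $\det\phi$ is constant and vanishes on $\Delta\cap C\ne\emptyset$. By Tsen's theorem, the ternary quadratic form $\operatorname{tr}\phi^2$ has a non-trivial zero over $k$. This yields a non-zero nilpotent element, a contradiction.
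\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:main}]
Every irreducible component of $B_{\mathrm{red}}$ contains a dense subset $B'$ as in Lemma~\ref{lemma:moduli}, so it suffices to prove density in $B'$. We may assume that some member $X=\Xcal_b$ with $b\in B'$ has no rational section. Then \eqref{eq:case} holds. By \eqref{eq:regular},
\begin{equation}\label{eq:RR}
2D^2-K\cdot D=4p-3K\cdot P+3K^2-4\;.
\end{equation}
We will use that nef line bundles on del Pezzo and Hirzebruch surfaces have no higher cohomology.

Let $S$ be a del Pezzo surface. By Lemmas \ref{lemma:moduli} and \ref{lemma:clifford}, the map $B'\to|2D|$ has rank at least $2D^2-K\cdot D-3p+1$ at $b$. If $e$ is a $(-1)$-curve with $D\cdot e=0$, all discriminant curves are pulled back from the contraction of $e$. Being reduced, they come from curves of multiplicity at most one at the image of $e$. The latter form again an equisingular family of nodal curves, and the numbers $p$, $D^2$, $K\cdot D$ are unchanged. Since Proposition~\ref{prop:criterion} allows any birational model of the double covers, we may perform such contractions when checking its hypothesis. We thus assume that $D\cdot e\ge1$ for all $(-1)$-curves $e$, so that the effective class $P$ is nef. With $A=-3K$, we obtain from \eqref{eq:W} and \eqref{eq:RR} that
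\[ \dim W\ge p+A\cdot P+3K^2-3-h^0(T_S)\ge p+A\cdot P\;, \]
because $h^0(T_S)=\max\{0,2K^2-10\}$. Hence Proposition~\ref{prop:main}(b) applies.

Let $S=\FF_n$ with $n\ge2$, and put $A=3(\sigma+(n+1)F)$. Then $H^1(\Omega_S(A))=0$ by Bott vanishing for toric varieties \cite[Theorem~7.1]{BC}. We have $P\cdot F\ge0$ and $P\cdot\sigma\ge\frac n2-2\ge-1$, so $P+A$ and $2P+A$ are nef. Using $h^0(T_S)=n+5$ and $-3K-A=3(\sigma+F)$, we get
\[ \dim W\ge p+A\cdot P+3P\cdot(\sigma+F)+14-n\ge p+A\cdot P+\tfrac n2+8\;. \]
Hence Proposition~\ref{prop:main}(a) applies. In both cases, Proposition~\ref{prop:criterion} finishes the proof.
\end{proof}

\begin{remark}\label{rem:deform}
Every small deformation of a smooth quadric surface bundle $\pi\colon X\to S$, viewed as a manifold, is a quadric surface bundle over a small deformation of $S$. Indeed, $\pi$ deforms because $\pi_*\Ocal_X=\Ocal_S$ and $R^1\pi_*\Ocal_X=0$, see \cite[Section~8]{Hor}. The line bundle $\Ocal_X(1)$ deforms because $H^2(X,\Ocal_X)=0$. By cohomology and base change, it still embeds the fibres as quadrics in $\PP^3$.
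\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Small deformations of del Pezzo and Hirzebruch surfaces are again such surfaces. By Remark~\ref{rem:deform} and Theorem~\ref{thm:main}, every fibre of the Kuranishi family thus has arbitrarily small deformations which are rational. As this family is complete at all points near the origin, (1) follows. In (2), the forms defining smooth bundles in the fixed $\PP(E)$ give a versal family.
\end{proof}

\section{Preparations}\label{sect:preparations}

The linear form in Proposition~\ref{prop:main} will come from a dimension count.

\begin{lemma}\label{lemma:bilinear}
Let $V_1\times V_2\to V$ be a bilinear map of non-zero finite dimensional vector spaces such that $v_1v_2\ne0$ for all non-zero $v_1,v_2$. Let $V_0\subset V$ be a subspace with $\dim V_0<\dim V_2$, and assume that $v_1V_2\cap V_0\ne0$ for all $v_1\ne0$. Then a general linear form $\lambda$ on $V/V_0$ satisfies $\lambda(v_1V_2)\ne0$ for all $v_1\ne0$.
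\end{lemma}
\begin{proof}
The induced morphism $\PP(V_1)\times\PP(V_2)\to\PP(V)$ is finite, since it pulls $\Ocal(1)$ back to an ample line bundle. For $m\ge1$, let $\Sigma_m\subset\PP(V_1)$ be the locus where $v_1V_2\cap V_0$ has dimension $m$. These loci cover $\PP(V_1)$. If $\Sigma_m\ne\emptyset$, considering the preimage of $\PP(V_0)$ gives $\dim\Sigma_m+m\le\dim V_0$. For $[v_1]\in\Sigma_m$, the forms vanishing on $v_1V_2$ have codimension $\dim V_2-m>\dim\Sigma_m$ in $(V/V_0)^\vee$. So the union of these subspaces is not Zariski dense.
\end{proof}

To exclude zero divisors, we need a uniform position statement. The method is that of Harris \cite{Har}; for very ample bundles, see also \cite[Section~5]{Lvo}. Our bundles need not be globally generated, so we give a proof under weaker assumptions.

Let $\Vcal$ be a vector bundle of rank $2$ on $S$, let $\Pi=H^0(S,\Vcal)$, and let $R_0$ be the set of common zeros of all sections. Consider the following conditions:
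\begin{enumerate}
\item[(M1)] $\Pi$ generates $\Vcal$ outside a finite set $\Xi$, and at each point of $R_0$ some section has a simple zero.
\item[(M2)] There is a dense open set $U\subset S\setminus\Xi$ such that, for distinct $x,x'\in U$, the map $\Pi\to\Vcal_x\oplus\Vcal_{x'}$ has rank at least $3$, and it has rank $4$ outside a set of pairs of dimension at most $2$.
\item[(M3)] For general $x\in S$, the map $\Pi\to\Vcal/\mathfrak m_x^2\Vcal$ has rank at least $5$.
\end{enumerate}

\begin{lemma}\label{lemma:monodromy}
Under these conditions, the zero scheme of a general $\eta\in\Pi$ is a reduced finite set $R=R_0\sqcup R_1$, where $R_1$ avoids any curve given in advance. As $\eta$ varies, the monodromy group on $R_1$ is the full symmetric group.
\end{lemma}
\begin{proof}
Let $n=\dim\Pi$. The incidence variety $I=\{(x,\eta)\mid x\notin\Xi,\ \eta(x)=0\}$ is a vector bundle over $S\setminus\Xi$, of total dimension $n$. Together with (M1) and generic smoothness, this gives the first assertion. We may assume $|R_1|\ge2$. By (M2), the variety
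\[ I_2=\{(x,x',\eta)\mid x,x'\in U,\ x\ne x',\ \eta(x)=\eta(x')=0\} \]
has exactly one component of dimension at least $n$, because the pairs of rank $3$ contribute dimension at most $2+n-3$. This component dominates $\Pi$, and the monodromy group is $2$-transitive. It remains to find a transposition.

Let $Z=\PP(\Vcal^\vee)|_{S\setminus\Xi}$, and let $f\colon Z\to\PP(\Pi^\vee)$ be the natural morphism. By (M2), the lines $f(Z_x)$ and $f(Z_{x'})$ for distinct $x,x'\in U$ meet in at most one point, and they meet only for a set of pairs of dimension at most $2$. Hence $f(Z)$ is a threefold, and its general point has a single preimage.

Let $z\in Z_x$ be general. The hyperplane $\eta$ is tangent to $f(Z)$ at $f(z)$ if and only if $\eta(x)=0$ and $z\circ d_x\eta=0$. By (M3), a general such $\eta$ has $d_x\eta\ne0$, so that $(x,\eta)$ determines $z$. These pairs $(x,\eta)$ therefore sweep out an irreducible divisor $I'\subset I$. The map $I'\to\Pi$ is generically finite: otherwise $I'\times_\Pi I'$ would give a subvariety of $I_2$ of dimension at least $n$ which does not dominate $\Pi$. So the cone $\mathcal D\subset\Pi$ over the dual variety of $f(Z)$ is a hypersurface.

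By biduality \cite[Chapter~1]{GKZ}, a general $\eta\in\mathcal D$ is tangent at a single point $f(z)$, with non-degenerate Hessian, and $T_\eta\mathcal D$ is the hyperplane defined by $f(z)$. Let $x$ be the image of $z$. In suitable local coordinates $u,v$ at $x$ and a suitable frame, $\eta=(\eta_1,v)$ with $\eta_1\in\mathfrak m_x^2$. The hyperplane section of $Z$ has the equation $\eta_1+tv$. Non-degeneracy of its Hessian means $\partial_u^2\eta_1(x)\ne0$, so $x$ is a zero of length $2$.

We claim that all other zeros of $\eta$ are simple. Consider an irreducible family of non-simple zeros $(x',\eta)$ dominating $\mathcal D$. If $x'$ is a fixed point of $\Xi$, then $\mathcal D$ lies in a hyperplane (if $x'\notin R_0$) or in the quadric $\det d_{x'}\eta=0$ of rank at most $4$ (if $x'\in R_0$). This is impossible, because the dual variety of $\PP(\mathcal D)$ has dimension $3$. So at a general point of the family we have $x'\notin\Xi$. By generic smoothness, $T_\eta\mathcal D$ lies in the image of the differential of $I\to\Pi$ at $(x',\eta)$, which is
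\[ \{\eta'\in\Pi\mid\eta'(x')\in\operatorname{Im}d_{x'}\eta\}\;. \]
Hence $f(z')=f(z)$ for any $z'\in Z_{x'}$ annihilating $\operatorname{Im}d_{x'}\eta$. It follows that $x'=x$, as claimed.

Since $I$ is smooth at $(x,\eta)$, the local monodromy around $\eta$ exchanges the two zeros near $x$ and fixes all others.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sect:proof}

We work with the bundle
\[ \Vcal=\Omega_S(\log\Delta)(A)=\Theta^\vee(A)\;. \]
Its general section will turn the classes in $H^1(S,\Theta)$ into functions on a finite set, to which Lemma~\ref{lemma:bilinear} can be applied.

A del Pezzo surface of degree $2$ or $1$ is a hypersurface $w^2=h(x_0,x_1,x_2)$ in $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$, respectively, with $\Ocal_S(1)=-K$. We then write $\iota$ for the involution $w\mapsto-w$ and $\Gamma$ for the smooth curve $\{w=0\}$. In degree $1$, the curve $\Gamma$ lies in $|A|$ and has genus $4$.

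\subsection{First step}\label{step:form}

The bundle $\Vcal$ satisfies (M1)--(M3). The set $R_0$ is empty, except possibly in case (b) with $K^2=1$ and $\Gamma\not\subset\Delta$, where it consists of nodes of $\Delta$ lying on $\Gamma$.

\begin{proof}
Let $c\in H^1(\Omega_S)$ be the image of $1$ under the boundary map of the residue sequence of $\Delta$. For every $s\in H^0(A)$ with $sc=0$, the bundle $\Vcal$ has a section with residue $s|_\Delta$. Locally, it is the sum of $s\,df/f$ and a holomorphic form, where $f$ is an equation of $\Delta$. Suppose that $\Omega_S(A)$ is globally generated and that these sections $s$ have no common zero. Then $\Vcal$ is generated away from the nodes and $R_0=\emptyset$, so (M1) holds.

\emph{Case (a).} The bundle $\Omega_S(2H)$ is globally generated. So the sections of $\Omega_S(3H)$ generate all $1$-jets and all sums of two distinct fibres. This gives (M2) and (M3) on $S\setminus\Delta$. Since $sc=0$ for all $s$, (M1) holds as well.

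\emph{Case (b), $K^2\ge3$.} We reduce to (a) by showing $H^1(\Omega_S(A))=0$. For $K^2\ge5$, this is Bott vanishing \cite[Theorem~2.1]{Tot}. For $K^2=4,3,2,1$, the surface $S$ is a complete intersection of degrees $(e_j)=(2,2),(3),(4),(6)$ in the smooth locus of a weighted projective space with weights $m_i$. There are exact sequences
\[ 0\to\Omega_S\to\hat\Omega\to\Ocal_S\to0\;,\qquad0\to\bigoplus\Ocal_S(-e_j)\to\bigoplus\Ocal_S(-m_i)\to\hat\Omega\to0\;. \]
Euler's formula shows that $H^0(\hat\Omega(3))\to H^0(\Ocal_S(3))$ is surjective, and $H^1(\Ocal_S(m))=0$ for all $m$. Hence
\[ H^1(\Omega_S(3))\subset H^1(\hat\Omega(3))\subset\bigoplus H^2(\Ocal_S(3-e_j))\;, \]
and the last group vanishes for $K^2=3,4$.

For a hypersurface, the second sequence also shows that the partial derivatives of its equation annihilate $\bigoplus_mH^1(\hat\Omega(m))$. So for $K^2\le2$, we have $sc=0$ whenever $s\in H^0(A)$ lies in the Jacobian ideal. For homogeneous polynomials $a,b$, we will use the twisted $1$-form
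\[ \{a,b\}=\deg(a)\,a\,db-\deg(b)\,b\,da\;. \]

\emph{Case (b), $K^2=2$.} The forms $x_k\{x_i,x_j\}$ and $\{x_i,w\}$ generate $\Omega_S(3)$. The Jacobian ideal has no common zero in degree $3$, since the partial derivatives have degrees $3,3,3,2$. This proves (M1). Away from $\Delta\cup\Gamma$, the forms $x_k\{x_i,x_j\}$ generate all $1$-jets, and they generate $\Vcal_x\oplus\Vcal_{x'}$ for $x'\ne x,\iota(x)$. For $x'=\iota(x)$, they span the diagonal, and the anti-invariant form $\{x_0,w\}$ raises the rank to $3$ on a dense open set. This proves (M2) and (M3).

\emph{Case (b), $K^2=1$.} Let $\Pi_0$ be the span of $x_i\{x_0,x_1\}$ and $\{x_i,x_2\}$ for $i=0,1$. These forms generate $\Omega_S(3)$ outside $\Gamma$. The involution splits $\Omega_S(3)|_\Gamma$ as $\Omega_\Gamma(3)\oplus\Ocal_\Gamma\,dw$, and along $\Gamma$ the space $\Pi_0$ generates exactly the first summand. As $w$ lies in the Jacobian ideal, $\Vcal$ has a section $\eta_0$ with residue $w|_\Delta$. Thus $\Vcal$ is generated outside $\Gamma$ and the nodes, and $R_0\subset\Gamma$. We check (M1) along $\Gamma$.

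If $\Gamma\subset\Delta$, we use the sections $s\,dw/w-ds$ for $s\in H^0(A)$, which have residue $s$ along $\Gamma$. They show that $\Vcal$ is generated away from the nodes and that $R_0=\emptyset$.

Let $\Gamma\not\subset\Delta$. Locally, $\eta_0=w\,df/f+\zeta$ with $\zeta$ holomorphic. The first term vanishes on $\Gamma\setminus\Delta$. So the coefficient of $dw$ in $\eta_0|_\Gamma$ extends holomorphically to $\Gamma$ and is a constant $b$. A general anticanonical curve is $\iota$-invariant and meets $\Gamma$ transversally in three points. The residue theorem for $\eta_0/w$ on this curve gives $3b-2K\cdot D=0$. Since $D$ is ample and $3b$ is even, we have $b\ne0,-1$. In particular, $\Vcal$ is generated along $\Gamma\setminus\Delta$.

At a point of $\Gamma\cap\Delta$, choose local coordinates $t,w$ with $t$ invariant. Adding elements of $\Pi_0$ to $\eta_0$, we obtain sections $\eta=w\,df/f+\zeta$ with $\zeta(0)=a\,dt+b\,dw$ for arbitrary $a\in\CC$. If $\Delta$ is smooth at the point, then for general $a$ the form $\zeta(0)$ is non-zero on its tangent line, so $\eta(0)\ne0$. At a node, write $f=uv$, and let $t_1u+t_2v$ and $w_1u+w_2v$ be the linear parts of $t$ and $w$. In the frame $du/u,\,dv/v$, the linear part of $\eta$ has the matrix
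\[ \begin{pmatrix}at_1+(b+1)w_1&w_2\\w_1&at_2+(b+1)w_2\end{pmatrix}. \]
In its determinant, the coefficients of $a^2$ and $a$ are $t_1t_2$ and $(b+1)(t_1w_2+t_2w_1)$. They do not both vanish, because $t_1w_2-t_2w_1\ne0$. So $\eta$ has a simple zero for general $a$. This proves (M1) and the statement on $R_0$.

For (M2) and (M3), we work on the chart $x_0=1$, away from $\Delta\cup\Gamma$, and write sections as $G_1\,dx_1+G_2\,dx_2$. The elements of $\Pi_0$ are given by
\[ G_1=a_0+a_1x_1-2a_3x_2\;,\qquad G_2=a_2+a_3x_1\;,\qquad a_i\in\CC\;. \]
Let $\eta_1=dw/w$ if $\Gamma\subset\Delta$, and $\eta_1=\eta_0$ otherwise. Its coefficient $G_2$ has a pole along $\Gamma$, so $\partial G_2/\partial x_2\ne0$ on a dense open set $U$. The $1$-jets of $\Pi_0$ span a space of dimension $4$ on which this derivative vanishes. This proves (M3).

The map $\Pi_0\to\Vcal_x\oplus\Vcal_{x'}$ is bijective if $x$ and $x'$ have different coordinates $x_1$. If they have the same $x_1$ but different $x_2$, its image is the hyperplane $G_2(x)=G_2(x')$. The section $\eta_1$ maps into this hyperplane only for a set of pairs in $U$ of dimension at most $2$. Finally, for $x'=\iota(x)$ the image is the diagonal. The section $\eta_0-\iota^*\eta_0$ is non-zero: as $\Gamma$ is not divisible by $2$, the curve $\Delta$ has another component, along which the residue is $w$ or $2w$. After shrinking $U$, the section $\eta_0$ thus raises the rank to $3$ for these pairs. This proves (M2).
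\end{proof}

We fix a non-zero $s_0\in H^0(A)$ vanishing on $R_0$, taking $s_0=w$ if $R_0\ne\emptyset$. Let $\eta$ be a general section of $\Vcal$, with zero set $R=R_0\sqcup R_1$ as in Lemma~\ref{lemma:monodromy}. Then $s_0$ has no zero on $R_1$. Since $\det\Theta=-P-D$, the Koszul complex of $\eta$ reads
\begin{equation}\label{eq:koszul}
0\to\Ocal_S(-P-D-A)\to\Theta\xrightarrow{\ \eta\ }\Ical_R(A)\to0\;.
\end{equation}

\subsection{Second step}\label{step:position}

We have $H^0(\Ical_R(P+A))=0$ and $|R_1|\ge p$, and any $p$ points of $R_1$ impose independent conditions on $H^0(P)$.

\begin{proof}
We twist \eqref{eq:koszul} by $P$. The first claim follows from \eqref{eq:regular} and from $H^1(-D-A)=H^1(P+A)^\vee=0$. If $\omega\in H^0(P)$ vanishes on $R_1$, then $\omega s_0$ vanishes on $R$, so $\omega=0$. Hence some $p$ points of $R_1$ impose independent conditions. By Lemma~\ref{lemma:monodromy}, the variety of general sections $\eta$ with $p$ ordered distinct points of $R_1$ is irreducible. Independence is an open condition on this variety. So for general $\eta$, it holds for every choice of $p$ points.
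\end{proof}

The group $H^1(-P-D-A)=H^1(2P+A)^\vee$ vanishes, and so do $H^1(A)$ and $H^1(P+A)$. Also $H^0(\Ical_R(A))=0$ by step~\ref{step:position}, as $p>0$. Hence \eqref{eq:koszul} gives maps
\begin{equation}\label{eq:functions}
\begin{aligned}
H^1(\Theta)&\hookrightarrow H^1(\Ical_R(A))=H^0(\Ocal_R(A))/H^0(A)\;,\\
H^1(\Theta(P))&\to H^1(\Ical_R(P+A))=H^0(\Ocal_R(P+A))/H^0(P+A)\;,
\end{aligned}
\end{equation}
which are compatible with multiplication by $H^0(P)$. Let $\hat W\subset H^0(\Ocal_R(A))$ be the preimage of $W$.

\subsection{Third step}\label{step:divisors}

If $\omega\in H^0(P)$ and $v\in\hat W$ are non-zero, then $\omega v\ne0$ in $H^0(\Ocal_R(P+A))$.

\begin{proof}
Twisting \eqref{eq:koszul} by $2P+A$ yields a linear form
\[ e\colon H^0(\Ocal_R(2P+2A))\to H^1(\Ical_R(2P+2A))\to H^2(K)=\CC\;. \]
It is Serre dual to the class of the Koszul complex in $\Ext^2(\Ocal_R(2P+2A),K)$, which generates the local $\Ext$ group at every point of $R$. So $e$ is non-zero on the summand belonging to each point of $R$, compare \cite{GH}. Since the class of $v$ comes from $H^1(\Theta)$, we have
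\begin{equation}\label{eq:residue}
e(tv)=0\qquad\text{for all }t\in H^0(2P+A)\;.
\end{equation}

Suppose that $\omega v=0$. By step~\ref{step:position}, the support of $v$ contains fewer than $p$ points of $R_1$. If $x$ is one of them, there is a section $\omega'\in H^0(P)$ which vanishes at the others but not at $x$. For $t=(\omega')^2s_0$, the support of $tv$ is exactly $\{x\}$, contradicting \eqref{eq:residue}. Hence $v$ is supported on $R_0$.

We are thus in the exceptional case of step~\ref{step:form}. Moreover $P\ne0$, since $\omega$ has a zero. We have $|R_0|\le\frac12\Gamma\cdot\Delta=A\cdot P+3$. So the line bundle $(2P+A)|_\Gamma-R_0$ has degree at least $A\cdot P+6>6$ on the curve $\Gamma$ of genus $4$, and it is non-special. Also $H^1(2P)=0$, as $P$ is nef. Therefore $R_0$ imposes independent conditions on $H^0(2P+A)$. Now \eqref{eq:residue} gives $v=0$, a contradiction.
\end{proof}

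\subsection{Fourth step}

There is a linear form $\lambda$ as required in Proposition~\ref{prop:main}.

\begin{proof}
We apply Lemma~\ref{lemma:bilinear} to the multiplication map
\[ H^0(P)\times\hat W\to H^0(\Ocal_R(P+A)) \]
and the subspace $V_0=H^0(P+A)$. There are no zero divisors by step~\ref{step:divisors}, and $\omega\hat W\cap V_0$ contains $\omega H^0(A)$. By Riemann--Roch and \eqref{eq:regular},
\[ \dim V_0=h^0(A)+p+A\cdot P-1<h^0(A)+\dim W=\dim\hat W\;. \]
The lemma gives a linear form on $H^0(\Ocal_R(P+A))/V_0$ which is non-zero on $\omega\hat W$ for all $\omega\ne0$. Its pullback under \eqref{eq:functions} is the desired form $\lambda$.
\end{proof}

This completes the proof of Proposition~\ref{prop:main}, and hence of Theorem~\ref{thm:main}.

\section{Other Rational Surfaces}\label{sect:other}

\begin{proof}[Proof of Theorem~\ref{thm:other}(1)]
Fix $A$ as in Proposition~\ref{prop:main}(a), without higher cohomology. For $m\gg0$, the bundle $\Sym^2E^\vee\otimes L$ is globally generated. A general form then defines a smooth bundle with smooth ample discriminant curve. So Lemma~\ref{lemma:torsion} applies, and the assumptions on $P$ in Proposition~\ref{prop:main} hold by Serre vanishing. Moreover, $H^1(\gfr)=0$ and $\Ncal=\Ocal_\Delta(\Delta)$. The kernel of $H^0(\Sym^2E^\vee\otimes L)\to H^0(\Ncal)$ therefore has dimension at most $h^0(\End(E))$. By \eqref{eq:W} and Riemann--Roch,
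\[ \dim W\ge5m^2H^2+O(m)\;,\qquad\text{whereas}\qquad p+A\cdot P=2m^2H^2+O(m)\;. \]
We conclude by Propositions \ref{prop:main} and \ref{prop:criterion}.
\end{proof}

For the second part, we use the following known result.

\begin{proposition}[Hassett--Pirutka--Tschinkel, Schreieder]\label{prop:special}
Let $k$ be an algebraically closed field of characteristic different from $2$. Suppose that a complex projective variety specializes to a projective variety over $k$ which has a morphism to $\PP^2_k$ whose generic fibre is the quadric
\[ \langle yz,\ xz,\ xy,\ x^2+y^2+z^2-2(xy+xz+yz)\rangle\;. \]
Then the complex variety is not stably rational.
\end{proposition}

Indeed, the symbol $(x/z,y/z)$ pulls back to a non-zero unramified class by \cite[Proposition~11]{HPT}; see \cite[Proposition~9.6]{Sch21} and the remark following it for positive characteristic. One then applies \cite[Proposition~3.1 and Theorem~9.2]{Sch19b}.

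\begin{proof}[Proof of Theorem~\ref{thm:other}(2)]
We lift the above quadric from characteristic $3$ in such a way that the discriminant curve becomes rigid. Put
\[ \ell_1=y-3x\;,\qquad\ell_2=y-8x+z\;,\qquad\ell_3=y-13x-2z\;, \]
\[ G=(yz-x^2)(x-y)(x-y-3z)\prod_{j=1}^3(\ell_j-3z)\prod_{i=-21}^{20}(x-iz)(y-iz)(x+y-2iz)\;. \]
The form $q_0=\langle\ell_1,\ell_2,\ell_3,G\rangle$ defines a singular quadric surface bundle $X_0\to\PP^2$ of type $(1,1,1,133)$. Its discriminant curve $\Delta_0$ is a reduced union of lines and one conic.

\emph{Stable irrationality.} Modulo $3$, the $\ell_j$ are three distinct tangents to the conic $yz=x^2$, and $G$ is the product of $(yz-x^2)\ell_1\ell_2\ell_3$ and a square. All smooth conics with three distinct tangents are projectively equivalent over $\overline\FF_3$. So the reduction of $q_0$ is similar to the form in Proposition~\ref{prop:special}, after a change of coordinates. Hence $X_0$ is not stably rational.

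\emph{A smooth model.} In the chart $z=1$, the vertices of the triangle $\ell_1\ell_2\ell_3=0$ are $(\frac15,\frac35)$, $(-\frac15,-\frac35)$, and $(-\frac35,-\frac{29}5)$. None of them is a zero of $G$. So at every point of $\PP^2$, at least two entries of $q_0$ are non-zero.

We successively blow up singular points of the branch curve, each time replacing this curve by the sum of the components of odd multiplicity in its total transform. Starting from $\Delta_0$, this process ends with a smooth curve $\Delta$ on a surface $S$, see \cite[Section~III.7]{BHPV}. Let $e\subset S$ be an exceptional prime divisor. Two entries of $q_0$ are units at $e$ with constant residue classes, so they span a hyperbolic plane over the completion of $\CC(S)$ at $e$. Over this field, $q_0$ is therefore similar to $\langle1,-1,a,b\rangle$, with $a$ a unit and $b$ of valuation $0$ or $1$. This determines lattices at $e$ in the source and the target of the form.

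Together with the given lattices away from the exceptional locus, they define reflexive, hence locally free, sheaves $E$ and $L$ on $S$, and a form $q$ generically similar to $q_0$. The divisor of $\det q$ is reduced, so it equals $\Delta$. As $\Delta$ is smooth, $q$ has corank at most $1$ everywhere. It thus defines a smooth quadric surface bundle $X\to S$ birational to $X_0$.

\emph{Rigidity.} By Remark~\ref{rem:deform}, a small deformation $X_t$ of $X$ is a quadric surface bundle over a deformation $S_t$ of $S$. The sequence of blow-downs to $\PP^2$ deforms as well \cite[Section~8]{Hor}. The components of the smooth curve $\Delta$ deform to those of $\Delta_t$ and keep their cohomology classes. So their images in $\PP^2$ keep their degrees, and they pass through the deformed centres of the blow-ups whenever they did so for $t=0$. In particular, the image $\Delta_{0,t}$ of $\Delta_t$ is a union of lines and a conic in which all singular points of $\Delta_0$ persist with their incidences. Also, $S_t\to\PP^2$ is an isomorphism outside $\Delta_{0,t}$.

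By a projective transformation, we keep the four singular points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$ fixed. The lines $x=i$ and $y=i$ then deform to lines $x=a_i$ and $y=b_i$, with $a_0=b_0=0$ and $a_1=b_1=1$. The line $x=y$ stays fixed and contains all points $(a_i,b_i)$, so $a_i=b_i$. The deformed line $x+y=2i$ contains
\[ (a_{i-1},a_{i+1})\;,\quad(a_i,a_i)\;,\quad(a_{i+1},a_{i-1})\qquad\text{for }-21<i<20\;. \]
This forces $2a_i=a_{i-1}+a_{i+1}$, and hence $a_i=i$ for all $i$. So all points $(i,j)$ with $-21\le i,j\le20$ stay fixed, and therefore also the common point $(1:-1:0)$ of the lines $x+y=2i$. Every line in $\Delta_0$ contains two of these points, and the conic contains five. Thus $\Delta_{0,t}=\Delta_0$.

Over $\PP^2\setminus\Delta_0$, the $X_t$ now form a continuous family of fibrations in smooth quadrics. The \'etale double cover of rulings and the class in $H^2(-,\ZZ/2)$ of the $\PP^1$-bundle of lines over this cover are topological invariants, so they do not depend on $t$. Hence the discriminant extension and the class $\alpha$ are constant. They determine the generic fibre, so $X_t$ is birational to $X$.
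\end{proof}

\begin{remark}
The statement on sections in Theorem~\ref{thm:main} already fails for a toric surface with $-K$ nef and big. Let $S$ be the minimal resolution of $(\PP^1\times\PP^1)/\pm1$. The construction in \cite[Section~V.23]{BHPV} gives a double cover $Y\to S$ with smooth branch curve, where $Y$ is an Enriques surface blown up in four points. The non-zero class $\alpha\in\Br(Y)\cong\ZZ/2$ is represented by an Azumaya quaternion algebra \cite{dJ}, whose corestriction lies in $\Br(S)=0$. By \cite[Theorem~1]{APS}, it comes from a smooth quadric surface bundle over $S$. The image of $\alpha$ in $H^3(Y,\ZZ)$ is non-zero, so no small deformation of this bundle has a rational section.
\end{remark}

\end{document}
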